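\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\newtheorem{THE}{Theorem}
\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\newtheorem*{THEC}{Theorem C}
\theoremstyle{definition}
\newtheorem{REM}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\elaw}{\stackrel{d}{=}}

\begin{document}

\title[Gamma bounds for exponential functionals]{Gamma bounds for exponential functionals and the Kilbas--Saigo function}
\author{Claude}
\date{Autonomous unpublished manuscript}

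\begin{abstract}
We prove the optimal hyperbolic lower bound for the Kilbas--Saigo function $E_{\al,m,m-1/\al}(-x)$ conjectured by Boudabsa and Simon. It follows from a comparison which holds for every killed subordinator: each size-bias of its exponential functional is stochastically dominated by the Gamma law having the same behaviour at zero. We also show that if $F$ is the Laplace transform of this size-bias and $\sg$ is the shape parameter of the Gamma law, then $x\mapsto (F(x)^{-1/\sg}-1)/x$ increases on the half-line. This gives optimal two-sided estimates for all completely monotone Kilbas--Saigo and Prabhakar functions of order $\al<1$, and uniform small deviation bounds for a class of exponential functionals without killing.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about a special function and the random variables which lie behind it. The Kilbas--Saigo function \cite{KS} is the entire function
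\begin{equation}\label{KS}
E_{\al,m,l}(z)\;=\;\sum_{n\ge0}\left(\prod_{k=1}^n\frac{\Ga(1+\al((k-1)m+l))}{\Ga(1+\al((k-1)m+l+1))}\right)z^n,
\end{equation}
with $\al,m>0$ and $l>-1/\al$. It solves fractional relaxation equations whose rate is a power of time, and $E_{\al,1,0}$ is the Mittag-Leffler function $E_\al$. Boudabsa and Simon \cite{BS} showed that $x\mapsto E_{\al,m,l}(-x)$ is completely monotone if and only if $\al\le1$ and $l\ge m-1/\al$. The values $l=m-1$ and $l=m-1/\al$ give the fractional Weibull and Fr\'echet distributions of \cite{BSV}.

The alternating series says little about the size of $E_{\al,m,l}(-x)$, and one looks for elementary bounds valid on the whole half-line. The prototype is
\begin{equation}\label{ML}
\frac1{1+\Ga(1-\al)x}\;\le\;E_\al(-x)\;\le\;\frac1{1+x/\Ga(1+\al)},\qquad x\ge0,\quad 0<\al<1,
\end{equation}
which was conjectured by Mainardi \cite{Ma}, proved by Simon \cite{Si}, and extended to $E_{\al,m,m-1}$ in \cite{BS}. On the boundary $l=m-1/\al$ the decay is faster than $1/x$. It is shown in \cite{BS} that for $\al\in(0,1)$ the limit
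$$C_{\al,m}\;=\;\lim_{x\to\infty}x^{1+\frac1m}\,E_{\al,m,m-\frac1\al}(-x)$$
equals $(\al m)^{\al/m}\,\Ga(1+\al)\,G(1-\al;\al m)\,G(1+\al;\al m)$, where $G$ is the double Gamma function. The same paper obtains the optimal upper bound on this boundary, and conjectures the lower bound
\begin{equation}\label{conj}
E_{\al,m,m-\frac1\al}(-x)\;\ge\;\Big(1+C_{\al,m}^{-\frac m{m+1}}\,x\Big)^{-(1+\frac1m)},\qquad x\ge0.
\end{equation}
The case $m=1$, which concerns the two-parameter Mittag-Leffler function $E_{\al,\al}$, is proved there. To our knowledge the other cases have remained open. Our first result settles the conjecture in a stronger form.

\begin{THEA}
For every $\al\in(0,1)$ and $m>0$, the function
$$x\;\mapsto\;\frac1x\Big(E_{\al,m,m-\frac1\al}(-x)^{-\frac m{m+1}}-1\Big)$$
increases on $(0,\infty)$ from $\Ga(1+\al m)/\Ga(1+\al(m+1))$ to $C_{\al,m}^{-m/(m+1)}$. In particular \eqref{conj} holds, and its constant is optimal.
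\end{THEA}

The Gamma quotients in \eqref{KS} matter here only because they come from a Bernstein function. Let $\{\xi_t,\,t\ge0\}$ be a subordinator sent to $+\infty$ at rate $q>0$, with Laplace exponent
\begin{equation}\label{LK}
\psi(u)\;=\;q+\dr u+\int_0^\infty(1-e^{-uz})\,\Pi(dz),\qquad u\ge0,
\end{equation}
where $\dr\ge0$ and $\int(1\wedge z)\,\Pi(dz)<\infty$. Its exponential functional is
$$\bI\;=\;\int_0^\infty e^{-\xi_t}\,dt,$$
and we refer to \cite{BY2} for a survey. For $\sg>0$, let $\bI_\sg$ be the size-bias of order $\sg-1$ of $\bI$, whose law is proportional to $x^{\sg-1}\pb[\bI\in dx]$. Its Laplace transform is
\begin{equation}\label{F}
F_\sg(x)\;=\;\EE\big[e^{-x\bI_\sg}\big]\;=\;\sum_{n\ge0}\frac{(\sg)_n}{n!}\,\frac{(-x)^n}{\psi(\sg)\psi(\sg+1)\cdots\psi(\sg+n-1)},
\end{equation}
the series being convergent for $|x|<\psi(\infty)$. We will also need the generalized Gamma function
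\begin{equation}\label{V}
V(\sg)\;=\;\lim_{n\to\infty}\psi(n)^\sg\prod_{k=0}^{n-1}\frac{\psi(k)}{\psi(k+\sg)}\cdot
\end{equation}

For two positive random variables we write $X\le_{st}Y$ if $\pb[X\le x]\ge\pb[Y\le x]$ for all $x$, and $X\prec_{cx}Y$ if $\EE[\varphi(X)]\le\EE[\varphi(Y)]$ for all convex $\varphi$ such that both sides exist. Following \cite{Si}, we write $X\prec_{st}Y$ if $X\le_{st}Y$ and if $cX\le_{st}Y$ fails for every $c>1$. Our second result compares $\bI_\sg$ with the standard Gamma random variable $\bG_\sg$ of shape $\sg$.

\begin{THEB}
For every $\psi$ as in \eqref{LK} and every $\sg>0$, one has
\begin{equation}\label{order}
\bI_\sg\;\prec_{st}\;V(\sg)^{-\frac1\sg}\,\bG_\sg\qquad\mbox{and}\qquad\psi(\sg)\,\bI_\sg\;\prec_{cx}\;\bG_\sg.
\end{equation}
Consequently, for all $x\ge0$,
\begin{equation}\label{bounds}
\big(1+V(\sg)^{-\frac1\sg}x\big)^{-\sg}\;\le\;F_\sg(x)\;\le\;\big(1+x/\psi(\sg)\big)^{-\sg}.
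\end{equation}
\end{THEB}

The convex ordering is an immediate consequence of a factorization of Bertoin and Yor \cite{BY}, and the point of the theorem is the stochastic ordering. For $\sg=1$ it only says that $\bI$ is stochastically smaller than the lifetime of $\xi$. For other values of $\sg$ the optimal constant depends on the whole exponent $\psi$, and \eqref{conj} requires $\sg=1+1/m$.

Our last main result shows that the two bounds in \eqref{bounds} are the endpoints of a monotonicity property.

\begin{THEC}
For every non-constant $\psi$ as in \eqref{LK} and every $\sg>0$, the function
$$h_\sg(x)\;=\;\frac{F_\sg(x)^{-\frac1\sg}-1}{x}$$
increases on $(0,\infty)$ from $1/\psi(\sg)$ to $V(\sg)^{-1/\sg}$.
\end{THEC}

In other words, for every $c$ strictly between these two constants, the graph of $F_\sg$ crosses that of $(1+cx)^{-\sg}$ exactly once on $(0,\infty)$, and from above. The statement cannot be improved into the convexity of $F_\sg^{-1/\sg}$; see Remark \ref{noconv}.

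Section 2 contains the factorizations of $\bI_\sg$ and $\bG_\sg$ behind Theorem B. In Section 3 we study the quotients $F_\sg/F_{\sg+1}$, which is the main step towards Theorem C. The three theorems are proved in Sections 4 and 5. Section 6 treats subordinators without killing and the Prabhakar function.

\smallskip
\noindent{\bf Convention and notations.} The factors in a product of random variables are independent. The words ``increasing'' and ``decreasing'' are meant in the strict sense. We set $(\sg)_n=\Ga(\sg+n)/\Ga(\sg)$, and we denote by $\bB_{\sg,1}$ the Beta random variable with distribution function $t^\sg$ on $[0,1]$.

\section{Factorizing exponential functionals}

We use the following known facts, which go back to \cite{CPY,BY}; see \cite{HY,PS} for arbitrary Bernstein functions. For every non-zero subordinator, killed or not, with Laplace exponent $\psi$, there exists a positive random variable $\bR$ such that $\bI\times\bR\elaw\bG_1$. The moments of order $s>-1$ of $\bI$ and $\bR$ are finite, and
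\begin{equation}\label{rec}
\EE[\bR^s]\;=\;\psi(s)\,\EE[\bR^{s-1}],\qquad\EE[\bI^s]\;=\;\frac s{\psi(s)}\,\EE[\bI^{s-1}],\qquad s>0.
\end{equation}
From now on $q=\psi(0)>0$. The function $V(s)=q\,\EE[\bR^{s-1}]$ is log-convex on $(0,\infty)$ and satisfies
\begin{equation}\label{FE}
V(1)=q\qquad\mbox{and}\qquad V(s+1)=\psi(s)V(s).
\end{equation}
By the generalized Bohr--Mollerup theorem \cite{We}, these properties characterize $V$ and give the product formula \eqref{V}.

Let $\bR_\sg$ be the size-bias of order $\sg-1$ of $\bR$. For $s>-\sg$ we have
\begin{equation}\label{Mellin}
\EE[\bR_\sg^s]\;=\;\frac{V(\sg+s)}{V(\sg)}\qquad\mbox{and}\qquad\EE[\bI_\sg^s]\;=\;\frac{\Ga(\sg+s)\,V(\sg)}{\Ga(\sg)\,V(\sg+s)},
\end{equation}
whence
\begin{equation}\label{IR}
\bI_\sg\times\bR_\sg\;\elaw\;\bG_\sg.
\end{equation}
Taking $s=n$ in \eqref{Mellin} gives \eqref{F}. It also gives $\EE[\bI_\sg^n]\le(\sg)_nq^{-n}$, so that the law of $\bI_\sg$ is determined by its integer moments.

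Consider next the non-decreasing function
$$\kappa(y)\;=\;q+\Pi((-\log y,\infty)),\qquad y\in(0,1).$$
By Fubini's theorem, $\dr+\int_0^1y^{u-1}\kappa(y)\,dy=\psi(u)/u$ for all $u>0$. Hence there is a random variable $\bK_\sg$ with values in $(0,1]$ and law
\begin{equation}\label{K}
\frac\sg{\psi(\sg)}\Big(y^{\sg-1}\kappa(y)\,dy+\dr\,\delta_1(dy)\Big).
\end{equation}

\begin{PROP}\label{fact}
For every $\sg>0$ one has
\begin{equation}\label{two}
\bI_\sg\;\elaw\;\bK_\sg\times\bI_{\sg+1}\qquad\mbox{and}\qquad\bG_\sg\;\elaw\;\bB_{\sg,1}\times\bR_{\sg+1}\times\bI_{\sg+1}.
\end{equation}
\end{PROP}

\begin{proof}
By \eqref{K}, \eqref{Mellin} and \eqref{FE}, for all $s>-\sg$,
$$\EE[\bK_\sg^s]\;=\;\frac{\sg\,\psi(\sg+s)}{(\sg+s)\,\psi(\sg)}\;=\;\frac{\EE[\bI_\sg^s]}{\EE[\bI_{\sg+1}^s]}\cdot$$
This proves the first identity. The second one follows from $\bG_\sg\elaw\bB_{\sg,1}\times\bG_{\sg+1}$ and from \eqref{IR} applied with $\sg+1$.
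\end{proof}

\begin{PROP}\label{asym}
For every $\sg>0$ one has
$$\lim_{t\to0}t^{-\sg}\,\pb[\bI_\sg\le t]\;=\;\frac{V(\sg)}{\Ga(\sg+1)}\qquad\mbox{and}\qquad\lim_{x\to\infty}x^\sg F_\sg(x)\;=\;V(\sg).$$
\end{PROP}

\begin{proof}
Since $\kappa(0+)=q$, the function $t^{-\sg}\pb[\bK_\sg\le t]$ tends to $q/\psi(\sg)$ as $t\to0$. It is therefore bounded on $(0,\infty)$. By \eqref{Mellin} and \eqref{FE},
$$\EE[\bI_{\sg+1}^{-\sg}]\;=\;\frac{\psi(\sg)V(\sg)}{q\,\Ga(\sg+1)}\;<\;\infty.$$
Condition on $\bI_{\sg+1}$ in the first identity of \eqref{two}. We see that $t^{-\sg}\pb[\bI_\sg\le t]$ is bounded, and the first limit follows by dominated convergence. The second limit follows by dominated convergence in
$$x^\sg F_\sg(x)\;=\;\int_0^\infty e^{-t}\,x^\sg\,\pb[\bI_\sg\le t/x]\,dt.$$
\end{proof}

\begin{REM}
(a) The first identity in \eqref{two} is a size-biased form of the known integral equation for the density of $\bI$; see \cite{CPY,PRS}.

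(b) The two products in \eqref{two} share the factor $\bI_{\sg+1}$. Removing a common factor, and then comparing a non-decreasing density with a non-increasing one having the same value at zero, is the technique used in \cite{Si} to prove \eqref{ML}. We use it in Section 4.1, the reference measure being $y^{\sg-1}dy$.
\end{REM}

\section{Some properties of the Laplace transforms}

In this section $\psi$ is not constant, and hence it increases. Since $\bI_{\sg+1}$ is the size-bias of order one of $\bI_\sg$, and $\EE[\bI_\sg]=\sg/\psi(\sg)$, we have
$$F_\sg'\;=\;-\frac\sg{\psi(\sg)}\,F_{\sg+1}.$$
Define a smooth function $b_\sg$ on $[0,\infty)$ by
\begin{equation}\label{b}
b_\sg(x)+x\;=\;\psi(\sg)\,\frac{F_\sg(x)}{F_{\sg+1}(x)}\;=\;-\,\frac{\sg F_\sg(x)}{F_\sg'(x)}\cdot
\end{equation}
If $\bI_\sg$ were a multiple of $\bG_\sg$, then $b_\sg$ would be constant. We have $b_\sg(0)=\psi(\sg)$, and the log-convexity of $F_\sg$ gives $b_\sg(x)+x\ge\psi(\sg)$. Consequently
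\begin{equation}\label{xs}
x_\sg\;:=\;\inf\{x>0,\;b_\sg(x)=0\}\;\in\;[\psi(\sg),\infty].
\end{equation}

\subsection{Two identities}

Set $P_\sg(x)=x^\sg F_{\sg+1}(x)$. By \eqref{b} applied with $\sg+1$,
\begin{equation}\label{p}
p_\sg(x)\;:=\;\frac{xP_\sg'(x)}{P_\sg(x)}\;=\;\sg-\frac{(\sg+1)\,x}{b_{\sg+1}(x)+x}\cdot
\end{equation}
The next lemma links $b_\sg$ to $b_{\sg+1}$ in two ways, one local and one non-local.

\begin{LEM}\label{ident}
For every $\sg>0$ and $x>0$, one has
\begin{equation}\label{Ric}
b_\sg'(x)\;=\;(\sg+1)\,\frac{b_\sg(x)-b_{\sg+1}(x)}{b_{\sg+1}(x)+x}
\end{equation}
and
\begin{equation}\label{NL}
b_\sg(x)\;=\;q+\dr\,p_\sg(x)+\int_0^\infty\left(1-\frac{P_\sg(xe^{-z})}{P_\sg(x)}\right)\Pi(dz).
\end{equation}
\end{LEM}

\begin{proof}
The logarithmic derivative of the first equality in \eqref{b} reads
$$\frac{b_\sg'(x)+1}{b_\sg(x)+x}\;=\;\frac{\sg+1}{b_{\sg+1}(x)+x}-\frac\sg{b_\sg(x)+x},$$
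which is \eqref{Ric}. Next, Proposition \ref{fact} gives $F_\sg(x)=\EE[F_{\sg+1}(x\bK_\sg)]$, that is
$$\frac{\psi(\sg)}\sg\,x^\sg F_\sg(x)\;=\;\dr\,P_\sg(x)+\int_0^1P_\sg(xy)\,\kappa(y)\,\frac{dy}y\cdot$$
Apply the operator $x\frac{d}{dx}$ to both sides. On the right this can be done under the integral, because $tP_\sg'(t)=O(t^\sg)$ on bounded sets and $y^{\sg-1}\kappa(y)$ is integrable. By \eqref{b}, the left-hand side becomes $b_\sg(x)P_\sg(x)$. Hence
\begin{align*}
b_\sg(x)P_\sg(x)&=\dr\,xP_\sg'(x)+\int_0^1xP_\sg'(xy)\,\kappa(y)\,dy\\
&=\dr\,xP_\sg'(x)+qP_\sg(x)+\int_0^\infty\big(P_\sg(x)-P_\sg(xe^{-z})\big)\,\Pi(dz),
\end{align*}
where we used Fubini's theorem and $P_\sg(0)=0$. This is \eqref{NL}.
\end{proof}

\subsection{Sign properties}

We first consider $b_\sg$ before its first zero. The argument is of the same kind as Yamazato's proof \cite{Ya} that a positive self-decomposable density is log-concave to the left of its mode.

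\begin{PROP}\label{before}
For every $\sg>0$, one has $b_\sg'<0$ and $b_{\sg+1}>b_\sg$ on $[0,x_\sg)$. In particular, $x_{\sg+1}\ge x_\sg$.
\end{PROP}

\begin{proof}
The identity \eqref{Ric} extends to $x=0$ by continuity, and it shows that the two inequalities are equivalent. They hold at zero since $\psi(\sg+1)>\psi(\sg)$.

Suppose that $b_\sg'$ vanishes on $(0,x_\sg)$, and let $x$ be its first zero. By \eqref{Ric}, for all $y\in(0,x)$ we have
$$b_{\sg+1}(y)\;>\;b_\sg(y)\;>\;b_\sg(x)\;=\;b_{\sg+1}(x)\;>\;0.$$
This implies $b_{\sg+1}(y)/y>b_{\sg+1}(x)/x$ and $b_{\sg+1}'(x)\le0$. From \eqref{p} we deduce that $p_\sg(y)>p_\sg(x)$ for all $y\in(0,x)$, and that
$$p_\sg'(x)\;=\;-(\sg+1)\,\frac{b_{\sg+1}(x)-xb_{\sg+1}'(x)}{(b_{\sg+1}(x)+x)^2}\;<\;0.$$
On the other hand, differentiating \eqref{NL} yields
$$xb_\sg'(x)\;=\;\dr\,xp_\sg'(x)+\int_0^\infty\frac{P_\sg(xe^{-z})}{P_\sg(x)}\big(p_\sg(x)-p_\sg(xe^{-z})\big)\,\Pi(dz).$$
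The differentiation is legitimate because the last integrand is $O(1\wedge z)$, locally uniformly in $x>0$. Since $\dr>0$ or $\Pi\neq0$, the right-hand side is negative. This contradicts $b_\sg'(x)=0$.
\end{proof}

After $x_\sg$ the function $b_\sg$ need not decrease any more, but it never becomes positive again. We prove this by a downward induction on $\sg$.

\begin{PROP}\label{after}
Suppose that $\psi$ is unbounded. Then for every $\sg>0$, one has $b_\sg\le0$ on $[x_\sg,\infty)$.
\end{PROP}

\begin{proof}
Fix $A>0$, and let $(S_\sg)$ be the assertion that $b_\sg(x)\le0$ whenever $x_\sg\le x\le A$. By \eqref{xs}, the assertion $(S_{\sg+n})$ holds vacuously for large $n$. It is thus enough to show that $(S_{\sg+1})$ implies $(S_\sg)$ for every $\sg>0$.

Assume $(S_{\sg+1})$. By Proposition \ref{before}, the function $b_{\sg+1}$ is positive and decreasing on $[0,x_{\sg+1})$. In view of \eqref{p}, we obtain the following two facts:
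\begin{itemize}
\item[(i)] on $\{0<y\le x_{\sg+1}\}$, the function $p_\sg$ decreases and $p_\sg\ge-1$;
\item[(ii)] on $\{x_{\sg+1}\le y\le A\}$, one has $p_\sg\le-1$.
\end{itemize}
Let $x_\sg\le x\le A$. We claim that
\begin{equation}\label{shift}
p_\sg(tx)\;\le\;p_\sg(tx_\sg),\qquad t\in(0,1].
\end{equation}
Indeed, we have $tx_\sg\le x_{\sg+1}$ by Proposition \ref{before}. If $tx\le x_{\sg+1}$, then \eqref{shift} follows from (i). Otherwise, (i) and (ii) give $p_\sg(tx)\le-1\le p_\sg(tx_\sg)$.

It follows from \eqref{shift} that for every $z>0$,
$$\frac{P_\sg(xe^{-z})}{P_\sg(x)}\;=\;\exp\left(-\int_0^zp_\sg(xe^{-s})\,ds\right)\;\ge\;\frac{P_\sg(x_\sg e^{-z})}{P_\sg(x_\sg)}\cdot$$
Inserting this inequality and the case $t=1$ of \eqref{shift} into \eqref{NL}, we get $b_\sg(x)\le b_\sg(x_\sg)=0$.
\end{proof}

\section{Proof of Theorems B and C}

\subsection{Proof of Theorem B}

Set $c=V(\sg)^{-1/\sg}$. By \eqref{Mellin} and \eqref{FE},
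$$\EE\big[(c\,\bR_{\sg+1})^{-\sg}\big]\;=\;\frac{V(\sg)V(1)}{V(\sg+1)}\;=\;\frac q{\psi(\sg)}\cdot$$
Hence, for every $t\in(0,1)$,
$$\pb[c\,\bB_{\sg,1}\times\bR_{\sg+1}\le t]\;=\;\EE\left[1\wedge\Big(\frac t{c\,\bR_{\sg+1}}\Big)^\sg\right]\;\le\;\frac{q\,t^\sg}{\psi(\sg)}\;\le\;\pb[\bK_\sg\le t],$$
where the last inequality comes from \eqref{K} and $\kappa\ge q$. Since $\bK_\sg\le1$, this shows
$$\bK_\sg\;\le_{st}\;c\,\bB_{\sg,1}\times\bR_{\sg+1}.$$
The order $\le_{st}$ is preserved under multiplication by an independent positive factor. Multiplying by $\bI_{\sg+1}$ and using Proposition \ref{fact}, we obtain $\bI_\sg\le_{st}c\,\bG_\sg$.

By Proposition \ref{asym}, the distribution functions of $\bI_\sg$ and $c\,\bG_\sg$ are both equivalent to $V(\sg)t^\sg/\Ga(\sg+1)$ at zero. Therefore $c$ cannot be lowered, which proves the first ordering in \eqref{order}.

The second ordering follows from \eqref{IR}, the equality $\EE[\bR_\sg]=\psi(\sg)$, and Jensen's inequality applied conditionally on $\bI_\sg$. Finally, the function $t\mapsto e^{-xt}$ is non-increasing and convex, so that \eqref{order} implies \eqref{bounds}.
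\qed

\subsection{Proof of Theorem C}

Set $H=F_\sg^{-1/\sg}$. We have $H(0)=1$ and $H'(0)=1/\psi(\sg)$, and Proposition \ref{asym} gives $H(x)/x\to V(\sg)^{-1/\sg}$ at infinity. This identifies the two limits of $h_\sg$. By \eqref{b},
$$H'(x)\;=\;\frac{H(x)}{b_\sg(x)+x}\qquad\mbox{and}\qquad H''(x)\;=\;-\,\frac{H(x)\,b_\sg'(x)}{(b_\sg(x)+x)^2}\cdot$$
The quantity $x^2h_\sg'(x)=1-H(x)+xH'(x)$ can thus be written in two ways:
\begin{equation}\label{hprime}
x^2h_\sg'(x)\;=\;\int_0^xyH''(y)\,dy\;=\;1-\frac{H(x)\,b_\sg(x)}{b_\sg(x)+x}\cdot
\end{equation}
The first expression is positive on $(0,x_\sg)$ by Proposition \ref{before}. If $\psi$ is unbounded, the second one is positive on $[x_\sg,\infty)$ by Proposition \ref{after}, and the proof is complete.

If $\psi$ is bounded, apply the above to $\psi(u)+\varepsilon u$ and let $\varepsilon\to0$. The integer moments of the corresponding random variables converge to those of $\bI_\sg$, which determine its law. Hence the Laplace transforms converge pointwise, and $h_\sg$ is non-decreasing. Moreover $h_\sg$ is real-analytic on $(0,\infty)$, and it is not constant since it increases on $(0,x_\sg)$. It is therefore increasing.
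\qed

\begin{REM}\label{noconv}
(a) The proof shows that $F_\sg^{-1/\sg}$ is convex on $(0,x_\sg)$. It need not be convex on the whole half-line. Indeed, $E_\al(-x)$ is of the form $F_1(x)$, as we will see in the next section. With $a_k=1/\Ga(1-k\al)$, its classical expansion at infinity gives
$$\frac1{E_\al(-x)}\;=\;\frac x{a_1}+\frac{a_2}{a_1^2}+\frac{a_2^2-a_1a_3}{a_1^3\,x}+O(x^{-2}).$$
As $\al\to1$ one has $a_2^2-a_1a_3\sim-2(1-\al)^2$. For $\al$ close to one, the function $1/E_\al(-x)$ is thus eventually below its asymptote, which is impossible for a convex function. We refer to \cite{FS} for related concavity questions on the Wright and Mittag-Leffler functions.

(b) The stochastic ordering in Theorem B contains more than the lower bound in \eqref{bounds}. With $c=V(\sg)^{-1/\sg}$, it shows that
$$\frac1x\big(F_\sg(x)-(1+cx)^{-\sg}\big)\;=\;\int_0^\infty e^{-xt}\big(\pb[\bI_\sg\le t]-\pb[c\,\bG_\sg\le t]\big)\,dt$$
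is completely monotone.
\end{REM}

\section{Proof of Theorem A}

For $\al\in(0,1)$ and $v>0$, Euler's Beta integral gives
$$\frac{\Ga(v+\al)}{\Ga(v)}\;=\;\frac v{\Ga(1-\al)}\int_0^\infty e^{-vz}\,(e^z-1)^{-\al}\,dz.$$
Since $(e^z-1)^{-\al}$ decreases, this is a Bernstein function of $v$. Hence, for all $a,\delta>0$, the function
\begin{equation}\label{psi}
\psi_{a,\delta}(u)\;=\;\frac{\Ga(a+\al+\delta u)}{\Ga(a+\delta u)}
\end{equation}
is of the form \eqref{LK}, with $q=\Ga(a+\al)/\Ga(a)>0$. It is unbounded, so that the series in \eqref{F} converges everywhere.

Choose now
$$a=1-\al,\qquad\delta=\al m,\qquad\sg=1+\frac1m,$$
and write $\psi=\psi_{a,\delta}$. For every $k\ge1$ we have $\delta(\sg+k-1)=k\delta+\al$, and therefore
$$\frac{\sg+k-1}{k\,\psi(\sg+k-1)}\;=\;\frac{k\delta+\al}{k\delta}\times\frac{\Ga(1+k\delta)}{\Ga(1+k\delta+\al)}\;=\;\frac{\Ga(k\delta)}{\Ga(k\delta+\al)}\cdot$$
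The right-hand side is the $k$-th factor in \eqref{KS} when $l=m-1/\al$. Comparing with \eqref{F}, we obtain
$$E_{\al,m,m-\frac1\al}(-x)\;=\;F_\sg(x),\qquad x\ge0.$$
Moreover $\psi(\sg)=\Ga(1+\al(m+1))/\Ga(1+\al m)$, and $V(\sg)=C_{\al,m}$ by Proposition \ref{asym}. Theorem A is thus a particular case of Theorem C.
\qed

\begin{REM}
(a) The inequality \eqref{conj} alone only requires Theorem B.

(b) The rest of the completely monotone range is covered as well. If $\al\in(0,1)$ and $l>m-1/\al$, set $a=1+\al(l-m)>0$. Then $E_{\al,m,l}(-x)=F_1(x)$ for the exponent $\psi_{a,\al m}$. By Theorem C, the function
$$x\;\mapsto\;\frac1x\left(\frac1{E_{\al,m,l}(-x)}-1\right)$$
increases from $\Ga(1+\al l)/\Ga(1+\al(l+1))$ to $\Ga(a)/\Ga(a+\al)$. For $l=m-1$, the two endpoints give back the bounds of \cite{BS}, and in particular \eqref{ML}.
\end{REM}

\section{Applications of the main results}

\subsection{Small values of exponential functionals without killing}

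Let $\{\eta_t,\,t\ge0\}$ be a subordinator without killing, with drift $\dr$ and L\'evy measure $\nu$. Set $\bar\nu(z)=\nu((z,\infty))$ and
$$\bJ\;=\;\int_0^\infty e^{-\eta_t}\,dt.$$
There is no lifetime with which $\bJ$ could be compared. The following result gives a substitute when the jumps have an exponential tail.

\begin{THE}\label{unkilled}
Suppose that for some $\theta>0$, the function $e^{\theta z}\bar\nu(z)$ is non-increasing and has a positive limit at infinity. Then the limit
$$\ell\;=\;\lim_{t\to0}t^{-(1+\theta)}\,\pb[\bJ\le t]$$
exists in $(0,\infty)$, and
$$\bJ\;\prec_{st}\;\big(\Ga(2+\theta)\,\ell\big)^{-\frac1{1+\theta}}\;\bG_{1+\theta}.$$
\end{THE}

\begin{proof}
The Laplace exponent of $\eta$ is $\phi(u)=u\,(\dr+\int_0^\infty e^{-uz}\bar\nu(z)\,dz)$. By assumption, the function
$$\psi(u)\;=\;u\left(\dr+\int_0^\infty e^{-uz}e^{\theta z}\bar\nu(z)\,dz\right)$$
is of the form \eqref{LK}, with $q=\lim_{z\to\infty}e^{\theta z}\bar\nu(z)$. We have $\psi(k+\theta)=(k+\theta)\phi(k)/k$, so that \eqref{rec} and \eqref{Mellin} give
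$$\EE[\bJ^n]\;=\;\prod_{k=1}^n\frac k{\phi(k)}\;=\;\prod_{k=1}^n\frac{k+\theta}{\psi(k+\theta)}\;=\;\EE[\bI_{1+\theta}^n],\qquad n\ge1.$$
Hence $\bJ\elaw\bI_{1+\theta}$, and we conclude by Proposition \ref{asym} and Theorem B.
\end{proof}

\begin{REM}
The assumption holds whenever $\bar\nu(z)=\int_{[\theta,\infty)}e^{-tz}\mu(dt)$ for a positive measure $\mu$ having an atom at $\theta$. This includes all L\'evy densities of the form $\sum_{n\ge1}c_ne^{-\theta_nz}$ with $c_n>0$ and $0<\theta_1<\theta_2<\cdots$.
\end{REM}

\subsection{Uniform estimates for the Prabhakar function}

The Prabhakar function, or three-parameter Mittag-Leffler function, is
$$E_{\al,\beta}^\gamma(z)\;=\;\sum_{n\ge0}\frac{(\gamma)_n\,z^n}{n!\,\Ga(\beta+\al n)},\qquad\al,\beta,\gamma>0.$$
For $\al\in(0,1)$ it is completely monotone on the negative half-line when $\beta\ge\al\gamma$, as the proof below shows. This condition is also necessary. Indeed, the Mellin transform of $E_{\al,\beta}^\gamma(-x)$ on $(0,\gamma)$ is $\Ga(s)\Ga(\gamma-s)/(\Ga(\gamma)\Ga(\beta-\al s))$, which vanishes at $s=\beta/\al$ if $\beta<\al\gamma$.

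\begin{THE}\label{Prab}
Let $\al\in(0,1)$, $\gamma>0$ and $\beta\ge\al\gamma$. Set
$$\sg=\gamma,\qquad c_-=\frac{\Ga(\beta)}{\Ga(\al+\beta)},\qquad c_+=\left(\frac{\Ga(\beta-\al\gamma)}{\Ga(\beta)}\right)^{\frac1\sg}\qquad\mbox{if }\beta>\al\gamma,$$
and
$$\sg=1+\gamma,\qquad c_-=\frac{\Ga(1+\beta)}{\Ga(1+\al+\beta)},\qquad c_+=\left(\frac{\Ga(1-\al)}{\Ga(1+\beta)}\right)^{\frac1\sg}\qquad\mbox{if }\beta=\al\gamma.$$
Then $\Ga(\beta)E_{\al,\beta}^\gamma(-x)=(1+h(x)x)^{-\sg}$, where $h$ increases on $(0,\infty)$ from $c_-$ to $c_+$. In particular, the estimate
$$(1+c_+x)^{-\sg}\;\le\;\Ga(\beta)\,E_{\al,\beta}^\gamma(-x)\;\le\;(1+c_-x)^{-\sg}$$
holds for all $x\ge0$, with optimal constants.
\end{THE}

\begin{proof}
Suppose first that $a=\beta-\al\gamma>0$, and take $\psi=\psi_{a,\al}$ in \eqref{psi}. The function $\Ga(a+\al s)/\Ga(a)$ is log-convex and satisfies \eqref{FE}, so that it equals $V(s)$. The products in \eqref{F} telescope, and we get $F_\gamma(x)=\Ga(\beta)E_{\al,\beta}^\gamma(-x)$. Since $1/\psi(\gamma)=c_-$ and $V(\gamma)^{-1/\gamma}=c_+$, the result follows from Theorem C.

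If $\beta=\al\gamma$, a comparison of the coefficients shows that
$$\Ga(\beta)\,E_{\al,\beta}^\gamma\;=\;\Ga(\beta+1)\,E_{\al,\beta+1}^{\gamma+1}.$$
The first case applies to the right-hand side, with $a=1-\al$.
\end{proof}

\begin{REM}
For $\gamma=1$, the two-sided estimate of Theorem \ref{Prab} was obtained in \cite{BS}. The first case of the proof also works for $\al=1$, with $\psi(u)=\beta-\gamma+u$. It then gives the same statement for Kummer's function ${}_1F_1(\gamma;\beta;-x)$ with $\beta>\gamma>0$.
\end{REM}

\end{document}
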